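# Spin and cubic symmetry in the interactions of Rydberg excitons in Cu₂O

Claude

*Autonomous unpublished manuscript*

**Abstract.** The interaction potentials of Rydberg excitons in cuprous oxide are known for a spinless, rotationally symmetric model. We derive the van der Waals operator for the cubic exciton Hamiltonian, including both spins, exchange and valence-band anisotropy. These effects enter at leading order in the principal quantum number. For P excitons created by light polarized along a cubic axis, spin reverses the predicted anisotropy: at $n=12$ the mean head-to-tail shift falls by a factor of 13, and the side-by-side shift grows almost fourfold. We also obtain closed-form potentials for the even-parity triplets and for the closest Förster channel.

## I. Introduction

The yellow exciton series of Cu₂O reaches principal quantum numbers of $n=25$ and more, and its lines bleach at very low densities [1]. Quantitative accounts of this blockade rest on the pair potentials of Walther, Krüger, Scheel and Pohl [2]. These authors calculated the van der Waals coefficients of $s$, $p$ and $d$ excitons and fitted them to $C_6=n^{11}(c_0+c_1n+c_2n^2)$. Their results remain the reference for later experiments [3,4].

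That calculation treats the exciton as a spinless spherical atom. Exchange and cubic splittings are dropped because they decay as $n^{-3}$. However, the energy denominators in $C_6$ decay at the same rate, and in Cu₂O they are of similar size [5,6]. In addition, the hole occupies a $d$-like band, so the envelope created by light does not simply follow the polarization [7,8]. To our knowledge, neither fact has been included in a calculation of the interaction.

Here we include both. We reduce the van der Waals operator of the full Hamiltonian to at most three dipole amplitudes per intermediate multiplet. We then evaluate it in closed form for the optically prepared pair state, for any polarization and any direction. Our starting point is the degenerate perturbation theory developed for Rydberg atoms [9,10] and its extensions to atomic fine structure [11–13], all of which assume rotational symmetry. The classification of the exciton levels is taken from Refs. [5,7,8]. A cubic decomposition of exciton dipole elements was used for yellow–green transitions in Ref. [14].

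Section II describes the exciton states and their dipole amplitudes, and Sec. III reduces the pair interaction to a single tensor formula. Section IV gives the van der Waals coefficients and compares them with Ref. [2]. A nearly resonant channel is solved in Sec. V, and Sec. VI discusses consequences and limitations.

## II. Exciton states in the cubic crystal

We use the Hamiltonian of Ref. [5] at zero center-of-mass momentum. It contains the $\Gamma_6^+$ conduction band, the coupled $\Gamma_7^+$ and $\Gamma_8^+$ valence bands, the Coulomb attraction, central-cell corrections and contact exchange. It is invariant under $O_h$ and time reversal, and the electron–hole separation $\mathbf r$ transforms as $\Gamma_4^-$.

Contact exchange vanishes on odd-parity states, so the electron spin is free there. The optically active P level is therefore the octet [8]

$$\Gamma_8^-\otimes\Gamma_6^+=\Gamma_3^-\oplus\Gamma_4^-\oplus\Gamma_5^- ,\tag{1}$$

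of which only $\Gamma_4^-$ is bright. A dark $\Gamma_7^-\otimes\Gamma_6^+$ quartet lies nearby. The S level splits into a $\Gamma_2^+$ paraexciton and a $\Gamma_5^+$ orthoexciton. The D shell contains two further $\Gamma_5^+$ triplets. We call the upper one $\mathrm D^*$; it is the D line seen in second-harmonic generation [6].

We label the components $(yz,zx,xy)$ of $\Gamma_5$ by $(x,y,z)$. A product of two triplets is then a $3\times3$ matrix, with the following invariant subspaces:

$$\begin{array}{c|cccc}
&\text{unit matrix}&\text{traceless diagonal}&\text{antisymmetric}&\text{symmetric off-diagonal}\\\hline
\Gamma_4\otimes\Gamma_4&\Gamma_1&\Gamma_3&\Gamma_4&\Gamma_5\\
\Gamma_4\otimes\Gamma_5&\Gamma_2&\Gamma_3&\Gamma_5&\Gamma_4
\end{array}\tag{2}$$

By the second row, the octet can be identified with the traceless matrices

$$X_{ai}=\xi_a\delta_{ai}+\frac1{\sqrt2}\sum_c\big(|\epsilon_{aic}|\,q_c+\epsilon_{aic}\,\omega_c\big),\qquad \sum_a\xi_a=0 .\tag{3}$$

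Here $\xi$, $q$ and $\omega$ are the $\Gamma_3^-$, $\Gamma_4^-$ and $\Gamma_5^-$ components. Light with unit polarization vector $\mathbf e$ creates the state $q=\mathbf e$, that is,

$$X=Q/\sqrt2,\qquad Q_{ai}=\sum_c|\epsilon_{aic}|\,e_c .\tag{4}$$

Products of single-valued representations of $O_h$ are multiplicity free. Each of the three parts of $X$ therefore couples to a given even multiplet through at most one amplitude, $b_3$, $b_4$ or $b_5$. Time reversal allows these to be chosen real. Equation (2) and $\Gamma_4\otimes\Gamma_3=\Gamma_4\oplus\Gamma_5$ then give Table I, which is exact.

**Table I.** Dipole elements $\langle\alpha,i|r_a|X\rangle$ from the octet to an even multiplet $\alpha$; the index $c$ is summed. States of $\Gamma_3^+$ are labelled by real traceless unit triples $\eta$ that transform like $(x^2,y^2,z^2)$. A tilde denotes $\tilde\eta_a=(\eta_{a+1}-\eta_{a+2})/\sqrt3$, with cyclic indices.

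| $\alpha$ | dipole element |
|---|---|
| $\Gamma_1^+$ | $b_4q_a$ |
| $\Gamma_2^+$ | $b_5\omega_a$ |
| $\Gamma_3^+$ | $b_4\eta_aq_a+b_5\tilde\eta_a\omega_a$ |
| $\Gamma_4^+$ | $b_3\delta_{ai}\tilde\xi_a+(b_4\epsilon_{aic}q_c+b_5\lvert\epsilon_{aic}\rvert\omega_c)/\sqrt2$ |
| $\Gamma_5^+$ | $b_3\delta_{ai}\xi_a+(b_4\lvert\epsilon_{aic}\rvert q_c+b_5\epsilon_{aic}\omega_c)/\sqrt2$ |

For numerical values we also need a description by envelopes. We take the octet to be a pure P envelope in the yellow bands, and let $|j\rangle$ denote the ortho triplet in $\Gamma_6^+\otimes\Gamma_7^+$. The bright state has the angular and spin dependence $\sqrt{3/4\pi}\sum_{aj}X_{aj}\hat r_a|j\rangle$. Its orbital state is thus mixed, and is described by

$$\rho_{ab}=\sum_jX^*_{aj}X_{bj}=\tfrac12\big[\delta_{ab}(1-2|e_a|^2)+e_ae_b^*\big].\tag{5}$$

Summing over the entries gives

$$\operatorname{tr}\rho^2=\tfrac12,\qquad \operatorname{tr}\rho\rho^T=\tfrac14\big(1+|\mathbf e\cdot\mathbf e|^2\big).\tag{6}$$

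The spinless model has $\rho_{ab}=e_a^*e_b$ instead. For $\mathbf e\parallel[001]$, Eq. (5) gives $\rho=\mathrm{diag}(\frac12,\frac12,0)$, so the envelope lies in the plane perpendicular to the polarization.

The S and D parts of a $\Gamma_5^+$ level are a superposition, with coefficients $u_S,u_E,u_T$, of

$$\frac{|i\rangle}{\sqrt{4\pi}},\qquad \sqrt{\frac5{4\pi}}\,\frac{3\hat r_i^2-1}{2}\,|i\rangle,\qquad \sqrt{\frac{15}{8\pi}}\sum_{j\ne i}\hat r_i\hat r_j|j\rangle .\tag{7}$$

The angular average of $\hat r_a\hat r_b\hat r_c\hat r_d$ is $(\delta_{ab}\delta_{cd}+\delta_{ac}\delta_{bd}+\delta_{ad}\delta_{bc})/15$. For traceless $X$, the three functions therefore give the angular dipole elements $X_{ai}/\sqrt3$, $(3\delta_{ai}-1)X_{ai}/\sqrt{15}$ and $(1-2\delta_{ai})X_{ia}/\sqrt{10}$. With a common radial integral $\mathcal R$,

$$\begin{aligned}
b_3&=\mathcal R\,\big(u_S/\sqrt3+2u_E/\sqrt{15}-u_T/\sqrt{10}\big),\\
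b_4&=\mathcal R\,\big(u_S/\sqrt3-u_E/\sqrt{15}+u_T/\sqrt{10}\big),\\
b_5&=\mathcal R\,\big(u_S/\sqrt3-u_E/\sqrt{15}-u_T/\sqrt{10}\big)/\sqrt3 .
\end{aligned}\tag{8}$$

The last factor $1/\sqrt3$ is the ortho amplitude of the $\Gamma_5^-$ member of the octet. Since $\Gamma_7=\Gamma_6\otimes\Gamma_2$, it is the ordinary overlap of $|p_{3/2}s_{1/2};J=1\rangle$ with $^3P_1$.

## III. Pair interaction in cubic form

As in Ref. [2], we fix the exciton separation $\mathbf R$ and keep the dipole–dipole term,

$$V=\frac{k}{R^3}\sum_{ab}T_{ab}\,r^{(1)}_ar^{(2)}_b,\qquad T_{ab}=\delta_{ab}-3\hat R_a\hat R_b,\qquad k=\frac{e^2}{4\pi\varepsilon_0\varepsilon_r}.\tag{9}$$

For two excitons in a level with energy $E$ and projector $P$, the first order vanishes by parity. The second order is $\hat C_6/R^6$, where

$$\hat C_6=k^2\sum_{\alpha\beta}\frac1{\Delta_{\alpha\beta}}\sum_{aba'b'}T_{ab}T_{a'b'}\,\big(Pr_a\Pi_\alpha r_{a'}P\big)\otimes\big(Pr_b\Pi_\beta r_{b'}P\big).\tag{10}$$

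Here $\Pi_\alpha$ projects onto level $\alpha$, and $\Delta_{\alpha\beta}=2E-E_\alpha-E_\beta$ is the Förster defect. Inserting Table I gives every element of the $64\times64$ operator of two P excitons. The identities below hold channel by channel, so they apply to any truncation of the sum that keeps whole multiplets.

Now let $|i\rangle$ span a $\Gamma_4$ or $\Gamma_5$ triplet and define $G^\alpha_{ai,bj}=\langle i|r_a\Pi_\alpha r_b|j\rangle$. This operator on $3\times3$ matrices commutes with $O_h$. By Schur's lemma it is constant on each subspace in Eq. (2). We call its eigenvalues $g_0,g_d,g_a,g_s$, in the order of the columns. Each is nonzero only if $\alpha$ contains the symmetry listed in that column. Equivalently,

$$G_{ai,bj}=p\,\delta_{ab}\delta_{ij}+v\,\delta_{ai}\delta_{bj}+w\,\delta_{aj}\delta_{bi}+\kappa\,\delta_{ab}\delta_{ai}\delta_{aj},\tag{11}$$

$$p=\frac{g_s+g_a}2,\quad w=\frac{g_s-g_a}2,\quad v=\frac{g_0-g_d}3,\quad \kappa=g_d-g_s .\tag{12}$$

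We also write $d=p+v+w+\kappa=(g_0+2g_d)/3$.

Within the triplet, a pair state $\sum Z_{ij}|i\rangle|j\rangle$ is a matrix $Z$. A channel with tensors $G$ and $G'$ contributes $k^2\mathcal N[G,G']/\Delta$ to Eq. (10), where

$$(\mathcal N[G,G']Z)_{ij}=\sum T_{ab}T_{a'b'}\,G_{ai,a'i'}\,G'_{bj,b'j'}\,Z_{i'j'} .$$

Contracting the sixteen products of Kronecker symbols and using $\operatorname{tr}T^2=6$, we find

$$\begin{aligned}
\mathcal N[G,G']Z={}&6pp'Z+p'(v+w)\,T^2Z+p(v'+w')\,ZT^2\\
&+(vv'+ww')\,T\operatorname{tr}(TZ)+(vw'+wv')\,TZ^TT\\
&+\kappa\big[p'\,\mathcal D(T^2)Z+(v'+w')\,\mathcal D(ZT)T\big]\\
&+\kappa'\big[p\,Z\mathcal D(T^2)+(v+w)\,T\mathcal D(TZ)\big]+\kappa\kappa'\,T\circ T\circ Z .
\end{aligned}\tag{13}$$

Here $\mathcal D$ takes the diagonal part and $\circ$ is the entrywise product. Equation (13) holds for every direction of $\mathbf R$. Only the terms containing $\kappa$ or $\kappa'$ refer to the crystal axes.

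For $\mathbf R\parallel[001]$, $T$ is diagonal with entries $t_i=(1,1,-2)$. If $i,j,l$ are distinct, the nonzero elements are

$$\begin{aligned}
\mathcal N_{ij,ij}&=t_i^2dp'+t_j^2pd'+t_l^2pp', &\mathcal N_{ij,ji}&=t_it_j(vw'+wv'),\\
\mathcal N_{ii,ii}&=t_i^2dd'+(6-t_i^2)pp', &\mathcal N_{ii,jj}&=t_it_j(vv'+ww').
\end{aligned}\tag{14}$$

## IV. Van der Waals coefficients

For any two of the parameters, we abbreviate the channel sum as

$$\langle xy\rangle=k^2\sum_{\alpha\beta}\frac{x_\alpha y_\beta}{\Delta_{\alpha\beta}},\qquad h=\langle vv\rangle+\langle ww\rangle .\tag{15}$$

The S orthoexcitons and the $\mathrm D^*$ excitons are isolated triplets, so Eq. (13) gives their complete van der Waals operator. Diagonalizing Eq. (14) yields all nine coefficients in Table II, for arbitrary exchange and S–D mixing.

**Table II.** Van der Waals coefficients of a triplet level for $\mathbf R\parallel[001]$.

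| pair state | $C_6$ |
|---|---|
| $xy\pm yx$ | $2\langle dp\rangle+4\langle pp\rangle\pm2\langle vw\rangle$ |
| $xz\pm zx$ and $yz\pm zy$ | $5\langle dp\rangle+\langle pp\rangle\mp4\langle vw\rangle$ |
| $xx-yy$ | $\langle dd\rangle+5\langle pp\rangle-h$ |
| mixtures of $xx+yy$ and $zz$ | $\frac12(5\langle dd\rangle+7\langle pp\rangle+h)\pm\sqrt{\frac14(3\langle dd\rangle-3\langle pp\rangle-h)^2+8h^2}$ |

The spinless $p$–$p$ problem is a special case and provides a check. In units of the squared radial integral, an intermediate $s$ level has $(p,v,w,\kappa)=(0,\frac13,0,0)$, and a $d$ level has $(\frac15,-\frac2{15},\frac15,0)$. Table II then depends on three sums, $K_{ll'}=k^2\sum\mathcal R_l^2\mathcal R_{l'}^2/\Delta$.

We quote coefficients at $n=12$, in units of $2\pi\hbar\,n^{11}\,\mathrm{mHz}\,\mu\mathrm m^6$. Reading the columns of the table in Ref. [2] as $10c_0$, $10^2c_1$ and $10^3c_2$, its six $p$–$p$ coefficients are $0.467$, $1.374$, $-0.299$, $1.904$, $-0.369$ and $-0.385$. Table II reproduces all six to within $0.001$ with

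$$K_{SS}=0.271,\qquad K_{SD}=2.673,\qquad K_{DD}=-1.154 .\tag{16}$$

For an orthoexciton with a pure S envelope, Eq. (8) gives $g_d=g_s=\mathcal R^2/3$, $g_a=\mathcal R^2/9$ and $g_0=0$ for the intermediate octet. The quartet supplies the complement to $\mathcal R^2/3$ in each subspace, with its own radial integral. In both cases $\kappa=0$ and $w=-v$. The spectrum is then independent of direction:

$$C_6=6\langle pp\rangle+\langle vv\rangle\times\{-2,\,-2,\,2,\,4,\,4,\,-4,\,-4,\,1\pm\sqrt{33}\}.\tag{17}$$

The sum $\langle vv\rangle$ vanishes if octet and quartet coincide, and the single S coefficient of Ref. [2] is recovered.

The situation is different for P excitons. Equation (13) gives the bright block of their $64\times64$ operator. The optically prepared pair is $Z=\mathbf e\mathbf e^T$, and its mean shift $\bar C_6/R^6$ determines the optical nonlinearity to first order in the interaction. Contracting Eq. (11) with $\mathbf e^*$ and $\mathbf e$ gives

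$$\begin{aligned}
\bar C_6&=k^2\sum_{\alpha\beta}\frac{\operatorname{tr}\big[F^\alpha\,T\,(F^\beta)^T\,T\big]}{\Delta_{\alpha\beta}},\\
F_{ab}&=p\,\delta_{ab}+v\,e_a^*e_b+w\,e_ae_b^*+\kappa\,\delta_{ab}|e_a|^2 .
\end{aligned}\tag{18}$$

For $\mathbf e\parallel[001]$ we have $F=\mathrm{diag}(p,p,d)$. With $\theta$ the angle between $\mathbf R$ and $\mathbf e$,

$$\begin{aligned}
\bar C_6(\theta)={}&\langle pp\rangle\,(2-6\sin^2\theta+9\sin^4\theta)\\
&+18\langle pd\rangle\sin^2\theta\cos^2\theta+\langle dd\rangle\,(1-3\cos^2\theta)^2 .
\end{aligned}\tag{19}$$

In particular, $\bar C_6(\pi/2)-\bar C_6(0)=3\big(\langle pp\rangle-\langle dd\rangle\big)$.

By Eqs. (2) and (12), only $\Gamma_4^+$ and $\Gamma_5^+$ levels contribute to $p$, and only $\Gamma_1^+$ and $\Gamma_3^+$ levels contribute to $d$. The paraexciton contributes to neither. The S level is responsible for the dominant repulsive channels, and this is where the two descriptions part. In the spinless model it has symmetry $\Gamma_1^+$ and enters only $d$. In the crystal it has symmetry $\Gamma_5^+$ and enters only $p$. The repulsion therefore moves from the head-to-tail to the side-by-side geometry. This selection rule is exact for every $n$.

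To isolate the effect of spin, we first keep the energies and radial functions of Ref. [2]. In the bright state, $\hat r_a\hat r_b$ has the expectation value $(1+\rho+\rho^T)_{ab}/5$, of which $\rho_{ab}/3$ passes through the S level. Hence

$$F^S=\mathcal R_S^2\,\frac{\rho}{3},\qquad F^D=\mathcal R_D^2\,\frac{3+3\rho^T-2\rho}{15}.\tag{20}$$

For $\mathbf e\parallel[001]$ this gives

$$\langle pp\rangle=\frac{K_{SS}}{36}+\frac{7K_{SD}}{90}+\frac{49K_{DD}}{900}=0.153,\qquad \langle dd\rangle=\frac{K_{DD}}{25}=-0.046 .\tag{21}$$

For $\mathbf e\parallel[111]$, $\rho$ has the eigenvalue $\frac23$ along $\mathbf e$ and $\frac16$ across it. Equation (19) then applies with the longitudinal and transverse eigenvalues of $F$ in place of $d$ and $p$.

In a bulk sample the direction of $\mathbf R$ is averaged. The average of $T_{ab}T_{a'b'}$ is $\frac35(\delta_{aa'}\delta_{bb'}+\delta_{ab'}\delta_{ba'})-\frac25\delta_{ab}\delta_{a'b'}$. With $\tau=\operatorname{tr}\rho^2$ and $\sigma=\operatorname{tr}\rho\rho^T$, Eqs. (18) and (20) give

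$$\bar C_6^{\rm av}=\frac{3+3\tau-2\sigma}{45}K_{SS}+\frac{2(33-12\tau+13\sigma)}{225}K_{SD}+\frac{333+63\tau-62\sigma}{1125}K_{DD}.\tag{22}$$

Table III lists the results.

**Table III.** Mean coefficient $\bar C_6$ of the bright pair at $n=12$. Both columns use the channel sums of Eq. (16), in the same units.

| polarization | direction of $\mathbf R$ | spinless model [2] | with spin |
|---|---|---|---|
| $[001]$ | $\parallel\mathbf e$ | 1.60 | 0.12 |
| $[001]$ | $\perp\mathbf e$ | 0.19 | 0.72 |
| $[111]$ | $\parallel\mathbf e$ | 1.60 | 0.96 |
| $[111]$ | $\perp\mathbf e$ | 0.19 | 0.30 |
| linear | averaged | 0.49 | 0.47 |
| circular | averaged | 0.13 | 0.38 |

The optical selection rules change as well. In Ref. [2], pair states with antisymmetric envelopes are dark. By Eq. (6), the bright pair has the weight $(1-\operatorname{tr}\rho^2)/2=1/4$ in these states, for every polarization.

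We next estimate the effect of the level splittings. Rogers *et al.* [6] fit the series for $n=5$–$12$ with $\mathrm{Ry}=82.4$ meV and the quantum defects

$$\delta_S=0.564(2),\qquad \delta_P=0.310(3),\qquad \delta_{D^*}=0.085(3).$$

The other 17 D states lie close together, and we assign them $\delta=0.20$ [6,15]. With $\nu_\alpha=n-\delta_\alpha$ and $\nu=\nu_P$, the defects within a shell are

$$\Delta_{\alpha\beta}=\frac{2\mathrm{Ry}}{\nu^3}(y_\alpha+y_\beta),\qquad y_\alpha=\frac{\nu^3}{2}\big(\nu_\alpha^{-2}-\nu^{-2}\big)\;\xrightarrow{\;n\to\infty\;}\;\delta_\alpha-\delta_P .\tag{23}$$

The factor $\nu^{-3}$ is common to all channels, so the relative effect of the splittings does not fade with $n$. At $n=12$, $y=0.263$, $-0.219$ and $-0.108$ for S, $\mathrm D^*$ and the other D states.

For the estimate we keep only this shell, neglect S–D mixing, and set $\mathcal R=\frac32a\nu^2$ with the Bohr radius $a=1.116$ nm. We take $\mathrm D^*$ to be the combination that couples to the green 1S orthoexciton, whose repulsion raises the $\Gamma_5^+$ levels [5,16]. In the spherical limit this is the $^3D_1$ state, with $u_E:u_T=\sqrt2:\sqrt3$. The two parts of the coupling scale with the Luttinger parameters $\gamma_2=0.7532$ and $\gamma_3=-0.3668$ [16], so we use $u_E:u_T=\sqrt2\gamma_2:\sqrt3\gamma_3$. Equation (8) then gives

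$$(b_3,b_4,b_5)=(0.605,\,-0.384,\,-0.035)\,\mathcal R\qquad\text{for }\mathrm D^*.\tag{24}$$

By Eq. (20), the weights $2p/\mathcal R^2$ are $1/3$ for S, $0.147$ for $\mathrm D^*$ and $7/15-0.147$ for the other D states. The latter also carry $d=\mathcal R^2/5$.

In units of $k^2\mathcal R^4\nu^3/2\mathrm{Ry}$, which is about $0.32$ of the unit of Table III, Eq. (19) gives $\bar C_6(0)\approx0.8$ and $\bar C_6(\pi/2)\approx3.6$. Placing all D states at their center of gravity would give $0.2$ and $1.8$. Within this estimate the reversal persists, and resolving the D shell doubles the side-by-side coefficient. The factor approaches about $2.5$ as $n\to\infty$.

## V. The closest Förster channel

The enhancement comes from the channel $n\mathrm P+n\mathrm P\to n\mathrm S+n\mathrm D^*$. Its defect at $n=12$ is $\Delta\approx4.5\,\mu$eV, one sixth of the S–P splitting. The measured $n=4$ energies collected in Ref. [5] give $\Delta=-0.14$ meV, so the defect appears to change sign along the series. We therefore solve this channel to all orders in $V$.

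Let $\mathsf B$ and $\mathsf B'$ be the maps on $X$ given by the last row of Table I for S and $\mathrm D^*$, with amplitudes $b$ and $b'$. Up to the factor $k/R^3$, the coupling to $\mathrm S\otimes\mathrm D^*$ is

$$M(X\otimes Y)=(\mathsf BX)^T\,T\,(\mathsf B'Y).\tag{25}$$

The interaction commutes with the swap $\Sigma$ of the two internal states. In the sector $\Sigma=\pm1$, the $\mathrm D^*\otimes\mathrm S$ amplitude is fixed by the $\mathrm S\otimes\mathrm D^*$ amplitude, and the normalized coupling is $M_\pm=M(1\pm\Sigma)/\sqrt2$. Hence $M_\pm M_\pm^\dagger=MM^\dagger\pm M\Sigma M^\dagger$.

The products $\mathsf B^2$, $\mathsf B'^2$ and $\mathsf B\mathsf B'$ have the form (11). For example, $\mathsf B\mathsf B'$ has $g_0=0$ and $(g_d,g_s,g_a)=(b_3b_3',b_4b_4',b_5b_5')$. Using the symmetry of $T$, we obtain

$$M_\pm M_\pm^\dagger Z=\mathcal N[\mathsf B^2,\mathsf B'^2]\,Z\pm\mathcal N[\mathsf B\mathsf B',\mathsf B\mathsf B']\,Z^T .\tag{26}$$

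The singular-value decomposition of $M_\pm$ splits the problem into two-level systems, as for atoms [10]. Each nonzero eigenvalue $\lambda$ of the $9\times9$ matrix (26) gives two potentials, measured from $2E_P$:

$$U(R)=-\frac\Delta2\pm\sqrt{\frac{\Delta^2}4+\frac{k^2\lambda}{R^6}} .\tag{27}$$

For $\mathbf R\parallel[001]$, Eq. (14) reduces every $\lambda$ to the root of at most a quadratic equation. Bright pairs polarized along a cubic axis couple only to diagonal $Z$ in the symmetric sector. The three corresponding eigenvalues are the last two rows of Table II, with $\langle dd\rangle$, $\langle pp\rangle$ and $h$ replaced by

$$\begin{aligned}
A&=\tfrac89(b_3b_3')^2,\\
B&=\tfrac14\big[(b_4^2+b_5^2)(b_4'^2+b_5'^2)+(b_4b_4'+b_5b_5')^2\big],\\
H&=\tfrac14\big[A+(b_4^2-b_5^2)(b_4'^2-b_5'^2)+(b_4b_4'-b_5b_5')^2\big].
\end{aligned}\tag{28}$$

The amplitudes estimated above give $\lambda/\mathcal R^4\approx0.56$, $0.24$ and $0.21$. At $n=12$, the strongest branch crosses over to $R^{-3}$ behavior near $R\approx1.5\,\mu$m.

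Since $M_+$ has rank at most nine, at least 27 of the 36 symmetric P–P states do not couple to this channel. They are Förster zeros in the sense of Ref. [9]. The weight of a pair state $\phi$ in the coupled subspace is $(M_+\phi)^\dagger(M_+M_+^\dagger)^{-1}M_+\phi$. For $\mathbf e\parallel\mathbf R\parallel[001]$, Eqs. (4) and (25) give $M_+\phi=b_4b_4'\,\mathrm{diag}(1,1,0)/\sqrt2$, so this weight is

$$W=\frac{(b_4b_4')^2\,(4A+2B)}{(A+5B+H)(4A+2B)-8H^2}\approx0.18 .\tag{29}$$

With these amplitudes, even an exact resonance shifts only a fifth of the bright pair. The rest is shifted by the other channels in Eq. (10). Those must also be added to Eq. (27) unless $|\Delta|$ is much smaller than their defects.

## VI. Discussion

We have extended the van der Waals theory of Ref. [2] to the actual multiplets of Cu₂O. Tables I and II and Eqs. (13), (18) and (19) are exact at second order in the dipole–dipole coupling, for any band parameters and exchange strength. Equations (26)–(28) solve the closest channel nonperturbatively. The spinless coefficients follow as a special case, but they do not describe the bright excitons, even as $n\to\infty$.

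Two predictions of Table III can be tested directly. For excitons aligned along the polarization, the mean shift changes eightfold between $[001]$ and $[111]$, where the spinless model predicts no change. In a bulk sample, the ratio of the mean shifts for linear and circular light is $1.2$ rather than $3.8$. The small S+D* defect may also be relevant to the resonant dipolar blockade reported for low $n$ [17].

The numbers are less certain than the formulas. Table III inherits the spherical energies of Ref. [2]. The estimates based on Eqs. (23) and (24) are uncontrolled, since they omit neighboring shells and S–D mixing and depend on a small difference of fitted quantum defects. Precise values require the amplitudes of Table I from a multiband calculation.

We have given the $64\times64$ P–P operator explicitly, but not its full spectrum in closed form. Once the shifts exceed the octet–quartet splitting, the quartet must be added to the model space. This changes the eigenvalues but not the second-order mean shift (18). Linewidths and higher multipoles are omitted, as in the potentials of Ref. [2].

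## References

[1] T. Kazimierczuk, D. Fröhlich, S. Scheel, H. Stolz and M. Bayer, Nature **514**, 343 (2014).

[2] V. Walther, S. O. Krüger, S. Scheel and T. Pohl, *Interactions between Rydberg excitons in Cu₂O*, arXiv:1807.05896.

[3] J. Heckötter *et al.*, *Asymmetric Rydberg blockade of giant excitons in cuprous oxide*, arXiv:2010.15459.

[4] A. Farenbruch *et al.*, *Interaction between Rydberg excitons in cuprous oxide revealed through resonant second harmonic generation*, arXiv:2608.08705.

[5] F. Schweiner, J. Main, G. Wunner and C. Uihlein, *The even exciton series in Cu₂O*, arXiv:1704.00548.

[6] J. P. Rogers *et al.*, *High-resolution nanosecond spectroscopy of even-parity Rydberg excitons in Cu₂O*, arXiv:2111.13062.

[7] R. J. Elliott, Phys. Rev. **124**, 340 (1961).

[8] F. Schweiner, J. Main, M. Feldmaier, G. Wunner and C. Uihlein, *Impact of the valence band structure of Cu₂O on excitonic spectra*, arXiv:1604.00492.

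[9] T. G. Walker and M. Saffman, J. Phys. B **38**, S309 (2005).

[10] T. G. Walker and M. Saffman, Phys. Rev. A **77**, 032723 (2008).

[11] B. Vermersch, A. W. Glaetzle and P. Zoller, *Magic distances in the blockade mechanism of Rydberg p and d states*, arXiv:1412.2079.

[12] C. L. Vaillant, M. P. A. Jones and R. M. Potvliege, *Long-range Rydberg–Rydberg interactions in calcium, strontium and ytterbium*, arXiv:1203.3736.

[13] F. Robicheaux, D. W. Booth and M. Saffman, *Theory of long range interactions for Rydberg states attached to hyperfine split cores*, arXiv:1711.10518.

[14] S. O. Krüger and S. Scheel, *Interseries transitions between Rydberg excitons in Cu₂O*, arXiv:1905.08752.

[15] F. Schöne *et al.*, *Deviations of the exciton level spectrum in cuprous oxide from the hydrogen series*, arXiv:1511.05458.

[16] P. Rommel, J. Main, A. Farenbruch, D. R. Yakovlev and M. Bayer, *Exchange interaction in the yellow exciton series of cuprous oxide*, arXiv:2102.08900.

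[17] G. E. Minarik *et al.*, *Rydberg exciton dynamics in the blockade regime of Cu₂O*, arXiv:2508.05806.
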